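\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\grad}{\operatorname{grad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Maxima of Dirichlet and Neumann Determinants
on Hyperbolic Polygons with Prescribed Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zeta regularized determinants of the Dirichlet and Neumann Laplacians on the moduli space of convex hyperbolic polygons with prescribed angles. For all angles, both determinants tend to zero at infinity of this space. We prove that they have exactly one critical point, a nondegenerate global maximum, if the area is below an absolute constant, or if the exterior angles are small in terms of an arbitrary bound on the area. Hence, at every area and for all but finitely many $n$, the regular $n$-gon is the unique maximizer among equiangular $n$-gons. For small area there are no exceptions. The main tool is an exact formula for the Hessian at any critical polygon. It is the sum of a weighted Weil--Petersson form and the stress matrix of a convex tensegrity polygon.
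\end{abstract}

\section{Introduction and main result}\label{Sec1}

We ask which hyperbolic polygon with given angles has the largest Laplacian determinant, and whether the determinant has any other critical points.

On a closed surface, the constant curvature metric maximizes the determinant among smooth conformal metrics of the same area~\cite{OPS}. Much less is known about the dependence on moduli. The hyperbolic determinant tends to zero at infinity of the moduli space~\cite{Wol}, and Sarnak~\cite{Sar} raised the problem of describing its critical points and conjectured that its global maximum is unique. Symmetry produces critical points, such as all quasiplatonic surfaces~\cite{K3}, but it neither determines their type nor excludes others.

Polygons give moduli spaces of every dimension on which these questions can be posed. Kalvin~\cite{K4} recently reduced the determinants of a geodesic polygon to the determinant of its double, and recorded a question of W.~M\"uller about their extremal properties on hyperbolic polygons. Using~\cite{K2}, he showed that regular polygons are stationary. He also showed that fixing the area does not lead to a maximization problem: already for triangles, the determinants blow up when an angle tends to zero. We fix the angles and vary the moduli. For the perimeter, the analogous problem was solved by Schlenker~\cite{Sch}. A related extremal problem for equiangular Euclidean polygons was posed by Bean and Laugesen~\cite{BL}.

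Let $n\geq4$ and $\alpha=(\alpha_1,\dots,\alpha_n)\in(0,1)^n$. Put $a_j=1-\alpha_j$ and assume that
$$
A:=\pi\Bigl(\sum_j a_j-2\Bigr)>0 .
$$
Let $\mathcal P_\alpha$ be the space of geodesic polygons in the plane of curvature $-1$ with labelled consecutive interior angles $\pi\alpha_j$, modulo orientation preserving isometries. These polygons are convex and have area $A$ and exterior angles $\pi a_j$. The space $\mathcal P_\alpha$ is diffeomorphic to $\mathbb R^{n-3}$.

For $P\in\mathcal P_\alpha$, denote by $\Delta^D$ and $\Delta^N$ the nonnegative Dirichlet and Neumann Laplacians on $P$, and by $\Delta$ the Friedrichs Laplacian on its double. All determinants are zeta regularized, with zero eigenvalues omitted. For a polygon, \cite[Theorem~1.1]{K4} states that
\begin{equation}\label{eq1.1}
\det\Delta^D=\Bigl(\frac{\det\Delta}{A}\Bigr)^{1/2}\prod_j\alpha_j^{1/4},
\qquad
\det\Delta^N=(A\det\Delta)^{1/2}\prod_j\alpha_j^{-1/4}.
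\end{equation}
Thus both extremal problems reduce to the study of $F=\log\det\Delta$ on $\mathcal P_\alpha$.

\begin{theorem}\label{Thm1.1}
\begin{enumerate}
\item[1.] For every $\alpha$, the determinants $\det\Delta^D$ and $\det\Delta^N$ tend to zero at infinity of $\mathcal P_\alpha$. In particular, they attain their maxima.
\item[2.] There is an absolute constant $A_0>0$, and for every $A_1>0$ there is $\epsilon(A_1)>0$, with the following property. Suppose that
$$
A\leq A_0,\qquad\text{or}\qquad A\leq A_1\ \text{ and }\ \max_j a_j\leq\epsilon(A_1).
$$
Then $\det\Delta^D$ and $\det\Delta^N$ have exactly one critical point on $\mathcal P_\alpha$. It is their global maximum, and the Hessians there are negative definite.
\end{enumerate}
\end{theorem}

The constants do not depend on $n$ or on the ratios of the angles.

\begin{corollary}\label{Cor1.2}
For every $A>0$ there is $n_0(A)$ such that, for $n\geq n_0(A)$, every equiangular hyperbolic $n$-gon $P$ of area $A$ satisfies
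$$
\det\Delta^D(P)\leq\det\Delta^D(P_{\rm reg}),\qquad
\det\Delta^N(P)\leq\det\Delta^N(P_{\rm reg}),
$$
where $P_{\rm reg}$ is the regular $n$-gon of area $A$. In either inequality, equality holds only if $P$ is regular. The function $n_0$ can be chosen bounded on bounded sets, with $n_0(A)=4$ for $A\leq A_0$.
\end{corollary}

We expect the second assertion of Theorem~\ref{Thm1.1} to hold for all $\alpha$, but we have not proved this. Our constants come from compactness arguments and are not explicit. In particular, we do not claim uniqueness for right-angled polygons.

The proof rests on an identity that holds without restrictions on $\alpha$. We parametrize tangent vectors $\xi$ to $\mathcal P_\alpha$ by assigning a number $\beta_j$ to each side. At any critical polygon we show that
\begin{equation}\label{eq1.2}
-3\Hess F(\xi,\xi)=\sum_{i,j}\mathcal C_{ij}\beta_i\beta_j
+\frac2\pi\int_P(2u-1)\,|\mu_\xi|^2\,dA .
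\end{equation}
Here $\mu_\xi$ is the harmonic Beltrami differential associated with $\xi$, and $u>0$ is a combination of Green functions of $\Delta^N+2$ with poles at the vertices. The integral is the combination of the Weil--Petersson and Takhtajan--Zograf forms known from the local index theorem for orbifolds~\cite{TZ2}. That theorem determines only the Levi form of $F$. The new ingredient is the matrix $\mathcal C$, which accounts for the rest of the Hessian. A residue calculation shows that its entries for nonadjacent sides are positive. It also annihilates the three coordinate functions of the polar polygon. By a theorem of Connelly on tensegrities~\cite{Con}, such a matrix is positive semidefinite.

For small area we use the critical point equation to prove that $2u>1$. For large area this inequality can fail, and the negative part of the integral must be absorbed by $\mathcal C$. We show that critical polygons with small exterior angles are close to a disk, and obtain a lower bound for $\mathcal C$ by a second application of Connelly's theorem. In both cases every critical point is a nondegenerate maximum, and properness implies uniqueness.

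Section~\ref{Sec2} contains the first variation and the proof of properness. Formula~\eqref{eq1.2} is derived in Section~\ref{Sec3}. Sections~\ref{Sec4} and~\ref{Sec5} treat the two ranges of angles, and the proof of Theorem~\ref{Thm1.1} is completed at the end of Section~\ref{Sec5}. In Section~\ref{Sec6} we deduce Corollary~\ref{Cor1.2} and test~\eqref{eq1.2} on the square.

\section{First variation and degeneration of polygons}\label{Sec2}

Map the upper half-plane $\mathbb H$ conformally onto $P$, with prevertices $x_1<\dots<x_n$. The sides correspond to the intervals $I_j=(x_j,x_{j+1})$, where $I_n$ passes through $\infty$. The double is the Riemann sphere with a metric $e^{2\phi}|dz|^2$, where $4\phi_{z\bar z}=e^{2\phi}$ and
$$
\phi=-a_j\log|z-x_j|+\phi_j+o(1)\ \ (z\to x_j),\qquad
\phi=-2\log|z|+\phi_\infty+o(1)\ \ (z\to\infty).
$$
By Picard's theorem, such a metric exists and is unique for every $x=(x_j)$. This identifies $\mathcal P_\alpha$ with the space of cyclically ordered $n$-tuples on $\mathbb R\cup\{\infty\}$ modulo $PSL_2(\mathbb R)$.

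We use the following standard facts; see~\cite[Section~2]{TZ1}. Near $x_j$ there is a holomorphic parameter $\zeta$, centred at $x_j$, such that
\begin{equation}\label{eq2.1}
e^\phi=\frac{2\alpha_j|\zeta|^{\alpha_j-1}|\zeta'|}{1-|\zeta|^{2\alpha_j}}.
\end{equation}
The Schwarzian derivative of the conformal map $\mathbb H\to P$ is
$$
Q=2(\phi_{zz}-\phi_z^2)=\sum_j\left(\frac{1-\alpha_j^2}{2(z-x_j)^2}+\frac{c_j}{z-x_j}\right),
$$
with real accessory parameters $c_j$. The function $\phi$, and hence $\zeta$ and $c_j$, depend smoothly on $(x,\alpha)$. Indeed, one moves the prevertices by diffeomorphisms that are translations near them, subtracts the logarithmic terms, and applies the implicit function theorem in $W^{2,p}$ with $p>1$ close to $1$.

For a real function $h$, put $\mathcal Lh=2(h_{zz}-2\phi_zh_z)$. A variation $\dot\phi$ of $\phi$ produces the variation $\mathcal L\dot\phi$ of $Q$. If $(\Delta+2)h=0$, then $\mathcal Lh$ is holomorphic, and for a unit tangent vector $\tau$, written as a complex number,
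\begin{equation}\label{eq2.2}
\Hess h(\tau,\tau)=h+\Re(\tau^2\mathcal Lh).
\end{equation}

We shall differentiate with respect to the angles, at fixed prevertices, in the direction
$$
D=\sum_j b_j\frac{\partial}{\partial a_j},\qquad b_j=b(a_j),\qquad b(a)=\frac{a(2-a)}{2(1-a)}.
$$
It is chosen so that $D(1-\alpha_j^2)=1-\alpha_j^2$. The function $u=D\phi$ satisfies $(\Delta+2)u=2\pi\sum_jb_j\delta_{x_j}$ on the double. Therefore
\begin{equation}\label{eq2.3}
u>0,\qquad \int_Pu\,dA=\frac\pi2\sum_jb_j,\qquad DQ=\mathcal Lu .
\end{equation}

\begin{lemma}\label{Lem2.1}
We have $3\,\partial F/\partial x_k=c_k-Dc_k$. In particular, $P$ is critical if and only if
\begin{equation}\label{eq2.4}
Q=DQ=\mathcal Lu .
\end{equation}
\end{lemma}

\begin{proof}
Let $e^{2\psi}|dz|^2$ be the round metric of curvature one. The singular Polyakov formula~\cite[Theorem~1.1]{K1} gives
$$
6F=\frac1{2\pi}\int_{\mathbb C}(\phi-\psi)(e^{2\phi}-e^{2\psi})\,d^2z
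-\sum_ja_j\Bigl(\frac{\phi_j}{\alpha_j}-\psi(x_j)\Bigr)+C(\alpha).
$$
Here $d^2z$ is Lebesgue measure, and $C(\alpha)$ stands for terms independent of $x$. Eliminating $\psi$ by Green's formula, we obtain
$$
6F=S-2\sum_jb_j\phi_j+C(\alpha),\qquad
S=\frac1{2\pi}\int_{\mathbb C}\phi e^{2\phi}\,d^2z-2\phi_\infty+\sum_ja_j\phi_j .
$$
Up to normalization, $S$ is the Liouville action. It satisfies the relations of Polyakov and of Zamolodchikov--Zamolodchikov; see~\cite{TZ1,ZZ,K2}:
\begin{equation}\label{eq2.5}
\partial S/\partial x_k=2c_k,\qquad \partial S/\partial a_k=2\phi_k+1 .
\end{equation}
In our normalization they follow from Green's formula for the pair $\phi,\dot\phi$. For the derivative in $x_k$, write $z-x_k=re^{i\theta}$. By~\eqref{eq2.1}, the terms contributing to the boundary integral at $x_k$ are
$$
\phi=-a_k\log r+\phi_k+\frac{c_k}{a_k}r\cos\theta+\cdots,\qquad
\dot\phi=\frac{a_k}{r}\cos\theta+\dot\phi_k-\frac{c_k}{a_k}+\cdots .
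$$
The integral term of $S$ then has derivative $2c_k-\sum_ja_j\dot\phi_j+2\dot\phi_\infty$. For the derivative in $a_k$, the same calculation gives $1+\phi_k-\sum_ja_j\dot\phi_j+2\dot\phi_\infty$. This proves~\eqref{eq2.5}.

Hence $6F=S-DS+C(\alpha)$, and the first assertion follows. The second holds because $Q-DQ=\sum_k(c_k-Dc_k)/(z-x_k)$.
\end{proof}

\begin{lemma}\label{Lem2.2}
For every $\alpha$ there are $L,c>0$ with the following property. Suppose that $|x_k|\leq e^{-L}$ for $k\in J$ and $|x_k|\geq e^L$ for $k\notin J$, where $2\leq|J|\leq n-2$. Then $\sum_{k\in J}x_k\,\partial F/\partial x_k\geq c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem2.1}, three times the sum equals
$$
E=\frac1{2\pi i}\oint_{|z|=1}z\,(Q-\mathcal Lu)\,dz .
$$
It suffices to show that every sequence of such configurations with $L\to\infty$ has a subsequence along which $E$ tends to a positive limit. We may assume that $J$ is fixed.

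The total masses of $e^{2\phi}d^2z$ and $ue^{2\phi}d^2z$ are fixed. By the pigeonhole principle, after a dilation, their masses in the annulus $\bigl|\log|z|\bigr|<\sqrt L$ tend to zero. Since $e^{2\phi}$ is subharmonic, it tends to zero locally uniformly in $\mathbb C\setminus\{0\}$. We have
$$
\phi_z=-\sum_j\frac{a_j}{2(z-x_j)}+\frac1{4\pi}\int_{\mathbb C}\frac{e^{2\phi(y)}}{z-y}\,d^2y ,
$$
and the same formula holds for $u_z$, with $b_j$ and $2ue^{2\phi}$ in place of $a_j$ and $e^{2\phi}$. Thus $\phi_z$ is locally bounded, and Harnack's inequality for $u$ shows that $ue^{2\phi}\to0$ locally uniformly as well. Along a subsequence,
$$
\phi_z\to\frac{\vartheta-1}{2z},\qquad u_z\to-\frac{\sigma}{2z},\qquad
\vartheta=1-\sum_{j\in J}a_j+\frac{A_J}\pi,\qquad \sigma\leq\sum_{j\in J}b_j ,
$$
locally uniformly. Here $A_J$ is the limiting area of the part $P_J=\{|z|<1\}$ of $P$. Consequently
$$
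E\to\tfrac12(1-\vartheta^2)-\vartheta\sigma .
$$
The inversion $z\mapsto-1/z$ interchanges the two groups of prevertices, preserves $E$, and changes the sign of $\vartheta$. We may therefore assume that $\vartheta\geq0$. If $\vartheta=0$, the limit is $1/2$.

Let $\vartheta>0$. We claim that $A_J=0$. Put $\varepsilon=e^{\phi(i)}\to0$. For fixed $r\leq1$, the semicircle $\gamma_r=\{|z|=r\}\cap\mathbb H$ has length $(\pi+o(1))\varepsilon r^\vartheta$. It eventually lies within distance $C\varepsilon$ of the point $i$, with $C$ independent of $r$. Moreover, $P$ contains a geodesic disk $B\subset\{|z|>1/2\}$ of radius $c'\varepsilon$ centred at $i$.

Suppose that, along a subsequence, $P_J$ contains a point at distance at least $3C\varepsilon$ from $i$. For fixed $r<1/2$, this point is eventually separated from $B$ by $\gamma_r$. By convexity, $\gamma_r$ meets every geodesic segment joining the point to $B$. Its length is then at least $c''\varepsilon$, with $c''>0$ independent of $r$. This is impossible for small $r$. Hence $P_J$ has diameter $O(\varepsilon)$, and $A_J=0$.

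Thus $\sum_{j\in J}a_j=1-\vartheta$. Since $b(a)/a$ is strictly increasing and $|J|\geq2$, we get $\sigma<b(1-\vartheta)=(1-\vartheta^2)/(2\vartheta)$. The limit of $E$ is again positive.
\end{proof}

\begin{proposition}\label{Prop2.3}
For every $\alpha$, the function $F$ tends to $-\infty$ at infinity of $\mathcal P_\alpha$.
\end{proposition}

\begin{proof}
A sequence leaving all compact sets has a subsequence converging to a stable pointed rational curve with $s\geq1$ nodes. Near this curve, use real plumbing parameters $t_1,\dots,t_s>0$, defined by M\"obius coordinates at the nodes. The remaining moduli stay in a compact set. Increasing $t_i$ dilates the prevertices on one side of the $i$-th node and fixes the others. By Lemma~\ref{Lem2.2}, we have $t_i\,\partial F/\partial t_i\geq c$ when all plumbing parameters are small. Integration gives $F\leq C+c\sum_i\log t_i$.
\end{proof}

\section{Second variation at a critical polygon}\label{Sec3}

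Realize the hyperbolic plane as a sheet of the hyperboloid $\langle p,p\rangle=-1$ in $\mathbb R^{2,1}$, and let $p:\mathbb H\to P$ be the conformal map. The inward unit normal to the $j$-th side is a constant vector $\nu_j\in\mathbb R^{2,1}$. Put
$$
\mathfrak M=\bigl\{(\langle m,\nu_j\rangle)_{j=1}^n:\ m\in\mathbb R^{2,1}\bigr\}\subset\mathbb R^n .
$$
We call $i,j$ nonadjacent if $i-j\not\equiv0,\pm1\pmod n$. The next lemma is a form of Connelly's theorem on stresses of convex polygons~\cite{Con}. We include a short proof.

\begin{lemma}[After R.~Connelly]\label{Lem3.1}
A real symmetric $n\times n$ matrix $C$ that annihilates $\mathfrak M$ and satisfies $C_{ij}\geq0$ for nonadjacent $i,j$ is positive semidefinite.
\end{lemma}

\begin{proof}
Fix an interior point $o$ of $P$. The points $\nu_j/\langle\nu_j,o\rangle$ are the consecutive vertices of a strictly convex plane polygon. After a positive diagonal change of variables, $\mathbb R^n$ is the space of functions on these vertices and $\mathfrak M$ consists of the affine functions.

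The convex envelope of a function $\beta$ agrees with $\beta$ at the vertices. It is piecewise affine, with creases along noncrossing diagonals $e$. Hence $\beta\equiv\sum_e\ell_e^+$ modulo $\mathfrak M$, where $\ell_e$ is affine, vanishes on $e$, and $\ell_e^\pm=\max(\pm\ell_e,0)$. Note that $\ell_e^+\equiv\ell_e^-$.

Given two of these diagonals $e,e'$, possibly equal, choose the signs so that $\ell_e^\pm$ and $\ell_{e'}^\pm$ are supported strictly on opposite sides of $e$. Their supports are separated by the endpoints of $e$, so only nonadjacent entries occur in their pairing. Therefore $C(\ell_e^+,\ell_{e'}^+)\geq0$. Summation gives $C(\beta,\beta)\geq0$.
\end{proof}

We now associate a tangent vector to $\mathcal P_\alpha$ with each $\beta\in\mathbb R^n$. Geometrically, we move each side to a nearby equidistant curve and record the motion of the prevertices. This is a polygonal version of infinitesimal bending in the sense of Thurston.

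For a real function $h$, write $\grad h=2e^{-2\phi}h_{\bar z}$, so that
\begin{equation}\label{eq3.1}
\partial_{\bar z}\grad h=e^{-2\phi}\,\overline{\mathcal Lh}.
\end{equation}
If $(\Delta+2)h=0$, consider the $\mathbb R^{2,1}$-valued function $X_h=\nabla h-hp$. Its differential is the traceless Hessian of $h$, and
\begin{equation}\label{eq3.2}
h=\langle X_h,p\rangle,\qquad |dX_h|^2\,dA=2|\mathcal Lh|^2e^{-2\phi}\,d^2z .
\end{equation}
The flow of a holomorphic vector field $V$ varies $\phi$ by $h_V=\Re(V'+2V\phi_z)$. Thus $(\Delta+2)h_V=0$, and the transformation law of the Schwarzian gives
$$
\mathcal Lh_V=\Lambda V:=V'''+2QV'+Q'V .
$$
For $m\in\mathbb R^{2,1}$, the field $M_m=\grad\langle m,p\rangle$ is holomorphic in $\mathbb H$ and tends to zero at the prevertices. It satisfies
$$
h_{M_m}=\langle m,p\rangle,\qquad \Lambda M_m=0,\qquad
\Im M_m=\langle m,\nu_j\rangle e^{-\phi}\ \text{ on } I_j .
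$$

Given $\beta\in\mathbb R^n$, let $v=\beta_je^{-\phi}$ on $I_j$. Let $V$ be a holomorphic vector field in $\mathbb H$, continuous on its closure in the sphere, with $\Im V=v$ on the boundary. It is unique up to a real quadratic polynomial. Put $\xi_k=V(x_k)\in\mathbb R$.

For each $k$, choose $m$ with $\langle m,\nu_j\rangle=\beta_j$ for $j=k-1,k$. The field $\Xi_k=V-M_m$ is real on the real axis near $x_k$. It therefore extends holomorphically to a neighborhood of $x_k$, and $\Xi_k(x_k)=\xi_k$.

Let $\mathcal R$ be the space of real rational quadratic differentials with at most simple poles at the $x_k$ and no other poles. Equip it with the inner product
$$
(f,g)=\Re\int_{\mathbb H}f\bar g\,e^{-2\phi}\,d^2z .
$$
For $\xi\in\mathbb R^n$, define $q_\xi\in\mathcal R$ by requiring that $(f,q_\xi)=\frac\pi2\sum_k\xi_k\Res_{x_k}f$ for all $f\in\mathcal R$. The differential in~\eqref{eq1.2} is $\mu_\xi=e^{-2\phi}\bar q_\xi$. The next lemma adapts the argument of~\cite[Theorem~2]{TZ1} to the half-plane.

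\begin{lemma}\label{Lem3.2}
The map $\beta\mapsto\xi$ induces an isomorphism of $\mathbb R^n/\mathfrak M$ onto $T_P\mathcal P_\alpha$. Let a dot denote the derivative $\sum_k\xi_k\,\partial/\partial x_k$, and put $\chi=\dot\phi+h_V$. Then
\begin{equation}\label{eq3.3}
\mathcal L\chi=\dot Q+\Lambda V=q_\xi,\qquad \langle X_\chi,\nu_j\rangle=\beta_j\ \text{ on } I_j .
\end{equation}
\end{lemma}

\begin{proof}
On each side, $V$ is the sum of a real field and a field $M_m$. Since $\dot\phi$ is even under reflection, the second identity follows. Also, $q=\dot Q+\Lambda V$ is real on the sides and equals $\dot Q+\Lambda\Xi_k$ near $x_k$. The poles of orders three and two cancel because $\Xi_k(x_k)=\xi_k$. Hence $q\in\mathcal R$.

By~\eqref{eq3.2}, the first derivatives of $X_\chi$ are $O(|z-x_k|^{a_k-1})$ near $x_k$. Thus $X_\chi$ is continuous there, and $\grad\chi=O(|z-x_k|^{a_k})$. For $f\in\mathcal R$, formula~\eqref{eq3.1} and Stokes' theorem, followed by Cauchy's theorem for $fV$, give
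$$
(f,q)=\frac12\int_{\mathbb R}fv\,dx=\frac\pi2\sum_k\xi_k\Res_{x_k}f .
$$
Therefore $q=q_\xi$.

If $\beta\in\mathfrak M$, we may take $V=M_m$, and then $\xi=0$. Conversely, if $\xi$ is an infinitesimal M\"obius motion, then $q_\xi=0$. In this case $X_\chi$ is constant, so $\beta\in\mathfrak M$. Both spaces have dimension $n-3$.
\end{proof}

\begin{theorem}[Second variation formula]\label{Thm3.3}
Let $\alpha$ be arbitrary, and let $P\in\mathcal P_\alpha$ be a critical point of $F$. Then
\begin{equation}\label{eq3.4}
-3\Hess F(\xi,\xi)=\mathcal C(\beta,\beta)+\frac2\pi\int_{\mathbb H}(2u-1)|q_\xi|^2e^{-2\phi}\,d^2z ,
\end{equation}
where $\mathcal C$ is a symmetric matrix that annihilates $\mathfrak M$, and
\begin{equation}\label{eq3.5}
\mathcal C_{ij}=\frac6{\pi^2}\int_{I_i}\int_{I_j}\frac{e^{-\phi(x)-\phi(y)}}{(x-y)^4}\,dx\,dy
\qquad\text{for nonadjacent } i,j .
\end{equation}
In particular, $\mathcal C$ is positive semidefinite.
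\end{theorem}

\begin{proof}
Introduce two bilinear forms on $\mathbb R^n$,
$$
H(\xi,\eta)=\sum_{k,l}\frac{\partial c_l}{\partial x_k}\xi_k\eta_l,\qquad
N(\xi,\eta)=\sum_k\eta_k\Res_{x_k}q_\xi=\frac2\pi(q_\xi,q_\eta).
$$
Both are symmetric, the first by~\eqref{eq2.5}. Lemma~\ref{Lem2.1} gives $-3\Hess F=DH-H$. The space $\mathcal R$ does not depend on the angles, and $N$ is a constant multiple of the form dual to its inner product. Since $De^{-2\phi}=-2ue^{-2\phi}$, it follows that $(DN-N)(\xi,\xi)$ is the integral term in~\eqref{eq3.4}.

We therefore define $\mathcal C$ as the pullback of $(DH-H)-(DN-N)$ under $\beta\mapsto\xi$. It is symmetric and annihilates $\mathfrak M$. Since $P$ is critical, it is independent of the coordinate on $\mathbb H$ and of the choice of $V$. It remains to prove~\eqref{eq3.5}.

Taking residues in~\eqref{eq3.3}, we obtain, for all angles and all $\eta\in\mathbb R^n$,
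\begin{equation}\label{eq3.6}
(H-N)(\xi,\eta)=-\sum_k\eta_k\Res_{x_k}(Q\,\Xi_k').
\end{equation}
Let $\tilde V,\tilde\xi,\tilde\Xi_k$ correspond to a second vector $\tilde\beta$. Apply $D$ to~\eqref{eq3.6}, with $\beta$ and $\eta=\tilde\xi$ held fixed and with the fields chosen smoothly in the angles. Since $DQ=Q$, this gives
$$
\mathcal C(\beta,\tilde\beta)+(H-N)(D\xi,\tilde\xi)=-\sum_k\tilde\xi_k\Res_{x_k}(Q\,D\Xi_k').
$$
By symmetry, the second term on the left is given by~\eqref{eq3.6} for $\tilde\beta$, with $\eta=D\xi$. The poles of $Q$ have order two, so we arrive at
\begin{equation}\label{eq3.7}
\mathcal C(\beta,\tilde\beta)
=-\sum_k\Res_{x_k}Q\bigl(\tilde\Xi_k\,D\Xi_k'-\tilde\Xi_k'\,D\Xi_k\bigr)
=-\sum_k\Res_{x_k}\bigl(\tilde\Xi_k\,\Lambda D\Xi_k\bigr).
\end{equation}

Now let $\beta$ and $\tilde\beta$ be the $i$-th and $j$-th basis vectors, with $i,j$ nonadjacent. The right hand side of~\eqref{eq3.5} is M\"obius invariant, so we may place $\infty$ inside a third side. Take
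$$
V(z)=\frac1\pi\int_{I_i}\frac{e^{-\phi(y)}}{y-z}\,dy,\qquad
\tilde V(z)=\frac1\pi\int_{I_j}\frac{e^{-\phi(y)}}{y-z}\,dy .
$$
We may take $\Xi_k=V$ unless $x_k$ is an endpoint of $I_i$, and $\tilde\Xi_k=\tilde V$ unless it is an endpoint of $I_j$.

Differentiating $\Lambda M_m=0$ and using $DQ=Q$ once more, we find that $\Lambda DM_m=M_m'''$. Hence the function $R=\Lambda DV-V'''$ is unchanged when a field $M_m$ is subtracted from $V$. It is therefore rational and equals $\Lambda D\Xi_k-\Xi_k'''$ near $x_k$. For the same reason, $\Lambda\tilde V$ is rational and equals $\Lambda\tilde\Xi_k$ near $x_k$.

Let $\gamma$ be a positively oriented circle enclosing $\overline{I_j}$ and no other prevertices. The prevertices outside $\gamma$ contribute
$$
\sum_{\rm out}\Res\bigl(\tilde\Xi_k\Lambda D\Xi_k\bigr)=\sum_{\rm out}\Res(\tilde VR)=-\frac1{2\pi i}\oint_\gamma\tilde VR\,dz ,
$$
as there is no residue at infinity. The operator $\Lambda$ is formally skew-adjoint, so the two prevertices inside $\gamma$ contribute
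$$
\sum_{\rm in}\Res\bigl(\tilde\Xi_k\Lambda DV\bigr)
=-\frac1{2\pi i}\oint_\gamma DV\,\Lambda\tilde V\,dz
=\frac1{2\pi i}\oint_\gamma\tilde V\,\Lambda DV\,dz .
$$
Substitute these expressions into~\eqref{eq3.7} and collapse $\gamma$ onto $I_j$. The result is
$$
\mathcal C_{ij}=-\frac1{2\pi i}\oint_\gamma\tilde VV'''\,dz=\frac1\pi\int_{I_j}e^{-\phi}V'''\,dx ,
$$
which is~\eqref{eq3.5}. Lemma~\ref{Lem3.1} gives the last assertion.
\end{proof}

\section{Critical polygons of small area}\label{Sec4}

By~\eqref{eq2.3}, the mean value of $u$ is large when the area is small. Nevertheless, $u$ can be small in a long thin neck. The next lemma shows that this does not happen for a critical polygon.

\begin{lemma}\label{Lem4.1}
There is an absolute constant $c>0$ such that, for every critical polygon $P$ and every $o\in P$, the set $B=\{y\in P:\operatorname{dist}(o,y)<1\}$ satisfies
$$
\int_B(1+u)\,dA\geq c,\qquad u(o)\geq\frac c{\Area(B)}\int_Bu\,dA .
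$$
\end{lemma}

\begin{proof}
The second inequality holds for every convex polygon. Balls of bounded radius in convex subsets of the hyperbolic plane satisfy volume doubling and the Poincar\'e inequality with absolute constants. Hence the Neumann heat kernel at time one, with one argument at $o$, is at least $c/\Area(B)$ on $B$; see~\cite{St}, and also~\cite{LY}. Since $u$ is a positive combination of Green functions of $\Delta^N+2$, we have $u\geq e^{-(\Delta^N+2)}u$. The inequality follows.

Suppose that the first inequality fails. Then $\int_B(1+u)\,dA\to0$ along a sequence of critical polygons, with arbitrary $n$ and $\alpha$. Let $\eta$ be a fixed smooth nonincreasing function of the distance from $o$, equal to $1$ up to distance $1/2$ and to $0$ beyond distance $1$. By convexity, its outward normal derivative on $\partial P$ is nonpositive. Therefore
$$
\pi\sum_jb_j\,\eta(p(x_j))=\int_P\bigl(\langle\nabla u,\nabla\eta\rangle+2u\eta\bigr)dA
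\leq\int_Pu\,(\Delta+2)\eta\,dA\longrightarrow0 .
$$
Since $\sum_jb_j>2$, the polygon eventually contains a geodesic segment of length $1/2$ issuing from $o$.

Use the Klein model centred at $o$, with this segment horizontal. It contains $[0,2s]$ for $s=1/5$. Let $Y$ be the vertical chord of $P$ through $(s,0)$, and let $\varepsilon$ be its Euclidean length. The polygon contains the convex hull of $Y$ and $[0,2s]$, so $\varepsilon\to0$. By convexity, the vertical chords over $[0,2s]$ have length at most $2\varepsilon$.

Consider the segments joining $o$ to the middle third of $Y$, and let $\Sigma$ be the union of their halves adjacent to $Y$. The distance from any point of $\Sigma$ to $\partial P$ is comparable to $\varepsilon$. Magnify $P$ by $1/\varepsilon$ about any such point. Every subsequential limit is a Euclidean strip of finite positive width $d$, parallel to the limiting direction of the segments. For this strip the conformal map is $(d/\pi)\log z$, and $\tau^2Q=\pi^2/(2d^2)$ in the longitudinal direction.

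Carath\'eodory's kernel theorem now implies that $\Re(\tau^2Q)\geq c'\varepsilon^{-2}$ on $\Sigma$, where $\tau$ is the unit tangent to the segments. By~\eqref{eq2.2} and~\eqref{eq2.4}, we have $u''\geq c'\varepsilon^{-2}$ along each half-segment. Since $u>0$, its integral over each of them is at least $c''\varepsilon^{-2}$. Hence $\int_\Sigma u\,dA\geq c'''\varepsilon^{-1}\to\infty$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop4.2}
There is an absolute constant $A_0>0$ such that $\Hess F$ is negative definite at every critical polygon of area at most $A_0$.
\end{proposition}

\begin{proof}
If $A\leq c/2$, Lemma~\ref{Lem4.1} gives $u\geq c^2/(2A)$ on $P$. Thus $2u>1$ if also $A<c^2$. Apply Theorem~\ref{Thm3.3}, noting that $q_\xi\neq0$ for a nonzero tangent vector $\xi$.
\end{proof}

\section{Critical polygons with small exterior angles}\label{Sec5}

Throughout this section, $P_l$ is a sequence of critical polygons with areas in $[A_0,A_1]$ and with $\max_ja_j\to0$. We pass to subsequences freely and suppress the index $l$ in $a_j$, $b_j$, and $x_j$.

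The sums $\sum_jb_j$ are bounded, and $\sum_j(b_j-a_j)\to0$. Apply Lemma~\ref{Lem4.1} to disjoint balls centred on a diameter of $P_l$. Together with~\eqref{eq2.3}, it shows that the diameters are bounded. After isometries, $P_l$ converges in the Hausdorff metric to a compact convex set $\Omega$ with nonempty interior.

Use the Poincar\'e model with origin inside $\Omega$, and replace $\mathbb H$ by the unit disk $\mathbb D$. The polygons $P_l$ are uniformly Lipschitz domains. Hence their normalized Riemann maps $w_l$ are uniformly H\"older continuous, and converge uniformly to the Riemann map $w$ of $\Omega$; see~\cite{Pom}. Let $e^{2\phi_l}|dz|^2$ and $e^{2\phi}|dz|^2$ be the pulled back metrics.

With the notation
$$
Gf(z)=\frac1{2\pi}\int_{\mathbb D}\log|(z-y)(1-z\bar y)|\,f(y)\,d^2y ,
$$
the boundary conditions $\partial_r\phi_l=-1$ and $\partial_ru_l=0$ on the sides give
\begin{equation}\label{eq5.1}
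\begin{aligned}
\phi_l&=G(e^{2\phi_l})-\sum_ja_j\log|z-x_j|+{\rm const},\\
u_l&=G(2u_le^{2\phi_l})-\sum_jb_j\log|z-x_j|+{\rm const}.
\end{aligned}
\end{equation}
The H\"older bound implies that $G(e^{2\phi_l})$ is uniformly bounded. The first constant is bounded because $\phi_l(0)$ converges. The measures $\sum_ja_j\delta_{x_j}$ and $\sum_jb_j\delta_{x_j}$ have a common weak limit. Its atoms have mass less than $1$, since $e^{2\phi}$ is integrable. By H\"older's inequality, $e^{2\phi_l}$ is then bounded in $L^p(\mathbb D)$ for some $p>1$.

By~\eqref{eq2.3} and~\eqref{eq5.1}, the functions $u_l$ are bounded in every $L^s(\mathbb D)$ with $s<\infty$. After decreasing $p>1$, both $G$-terms in~\eqref{eq5.1} are therefore bounded in $W^{2,p}(\mathbb D)$ and converge uniformly. We record three consequences.
\begin{enumerate}
\item[(a)] The functions $u_l$ converge smoothly inside $\mathbb D$ to a positive solution $u$ of $(\Delta+2)u=0$. Define $u$ on $\overline{\mathbb D}$ by the limiting form of~\eqref{eq5.1}. Then $\liminf u_l(z_l)\geq u(z)$ whenever $z_l\to z\in\overline{\mathbb D}$.
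\item[(b)] The functions $e^{-\phi_l}$ are uniformly bounded and converge to $e^{-\phi}$ in $L^2(\partial\mathbb D)$.
\item[(c)] The function $\varphi=\phi-u$ belongs to $W^{2,p}(\mathbb D)$. It satisfies $4\varphi_{z\bar z}=(1-2u)e^{2\phi}$ in $\mathbb D$, and $\partial_r\varphi=-1$ on $\partial\mathbb D$.
\end{enumerate}

\begin{proposition}\label{Prop5.1}
The set $\Omega$ is a geodesic disk. The function $u$ is continuous on $\overline{\mathbb D}$ and equals a constant greater than $1$ on $\partial\mathbb D$.
\end{proposition}

\begin{proof}
We shall use a boundary form of the Schwarz lemma. Suppose that $w$ is smooth, with $w'\neq0$, near a boundary point, and let $\tau$ be the unit tangent there. If the osculating circle bounds a round disk of the Riemann sphere containing $\Omega$, then $\Re(\tau^2Q)\geq0$. If it bounds a disk contained in $\Omega$, then $\Re(\tau^2Q)\leq0$.

To see this, map $\mathbb D$ and the round disk onto $\mathbb H$ so that $w=z+\kappa z^3+O(z^4)$. Then $Q(0)=6\kappa$. In the first case, Julia's lemma gives $\Im(-1/w)\geq\Im(-1/z)$ in $\mathbb H$, whence $\kappa\geq0$. In the second case, apply the same argument to $w^{-1}$.

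The critical point equation~\eqref{eq2.4} passes to the limit inside $\mathbb D$. In terms of $\varphi$ it reads
\begin{equation}\label{eq5.2}
u_z^2=\varphi_z^2-\varphi_{zz}.
\end{equation}
By (c), the right hand side is in $L^p$. Hence $\nabla u\in L^{2p}$, and $u$ and $\phi$ are H\"older continuous on $\overline{\mathbb D}$. Schauder estimates then give $\varphi\in C^2(\overline{\mathbb D})$. Thus, by~\eqref{eq5.2}, the function
$$
\Upsilon=4z^2u_z^2=(ru_r-iu_\theta)^2
$$
extends continuously to $\overline{\mathbb D}$. It is real on $\partial\mathbb D$, because $\partial_r\varphi=-1$ there.

Suppose that the set $\{\Upsilon<0\}\subset\partial\mathbb D$ has a component $I$. On $I$, the gradient of $u$ extends continuously, with $u_r=0$ and hence $\phi_r=-1$. So $u$ and $\phi$ are smooth up to $I$, and $w(I)$ is a geodesic arc. Since $\Omega$ is convex, $\Re(\tau^2Q)\geq0$ on $I$. By~\eqref{eq2.2}, we have $u''\geq u>0$ along this arc. But either $I$ is the whole circle, or $\Upsilon$, and with it $u'$, tends to zero at both ends of $I$. Both cases are impossible.

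Hence $\Upsilon\geq0$ on $\partial\mathbb D$. This means that $u_\theta\to0$ uniformly at the boundary, so $u$ equals a constant $u_0$ there. Elliptic regularity for the Dirichlet problem for $u$ and the Neumann problem for $\varphi$ now shows that $u$, $\phi$, and $\partial\Omega$ are smooth.

The geodesic curvature of $\partial\Omega$ is $k=e^{-\phi}(1+\phi_r)=e^{-\phi}u_r\geq0$. Since $u$ is constant on the boundary, $\Hess u(\tau,\tau)=k^2$. Therefore, by~\eqref{eq2.2},
$$
\Re(\tau^2Q)=k^2-u_0\quad\text{on }\partial\Omega .
$$
By Kneser's form of the four vertex theorem, a smooth Jordan curve is supported by one of its osculating circles from inside and by one from outside; see~\cite[Theorem~2]{PZ}. The geodesic curvatures $k_1$ and $k_2$ of these two circles satisfy $k_1^2\leq u_0\leq k_2^2$. The inner circle is compact in the hyperbolic plane, so $k_1>1$. Then the outer circle is also a hyperbolic circle, and its radius does not exceed that of the inner one. Both circles thus coincide with $\partial\Omega$, and $u_0=k_1^2>1$.
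\end{proof}

\begin{proposition}\label{Prop5.2}
For all sufficiently large $l$, the Hessian of $F$ at $P_l$ is negative definite.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are tangent vectors $\xi_l$ with $\Hess F(\xi_l,\xi_l)\geq0$ and $\|q_l\|=1$, where $q_l=q_{\xi_l}$. Place the origin at the centre of $\Omega$. Then $e^\phi=2\varrho/(1-\varrho^2|z|^2)$ for some $\varrho\in(0,1)$, and $Q=0$.

We first pass to the limit in the tangent vectors. Let $\beta_l$, $v_l$, and $\chi_l$ correspond to $\xi_l$ as in Lemma~\ref{Lem3.2}, and put $X_l=X_{\chi_l}$. Changing $\beta_l$ by an element of $\mathfrak M$, we may assume that $X_l(0)=0$. Since the polygons stay in a compact set, \eqref{eq3.2} shows that $X_l$ is bounded in $W^{1,2}(\mathbb D)$. We may therefore assume that $q_l\to q$ locally uniformly, with $\|q\|\leq1$, and that $X_l\to X_\chi$ weakly, where $\mathcal L\chi=q$ and $X_\chi(0)=0$. The traces of $X_l$ converge in $L^2(\partial\mathbb D)$.

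Let $\mathbf n_l$ be the inward unit normal of $P_l$, viewed as an $\mathbb R^{2,1}$-valued function on $\partial\mathbb D$. By convexity, it converges uniformly to the normal $\mathbf n$ of $\Omega$. In view of (b),
$$
v_l=e^{-\phi_l}\langle X_l,\mathbf n_l\rangle\longrightarrow v=e^{-\phi}\langle X_\chi,\mathbf n\rangle
\quad\text{in } L^1(\partial\mathbb D).
$$
Write $q=Y'''$ with $Y=\sum_{k\geq2}y_kz^{k+1}$. Since $Q=0$, we have $\chi=h_Y$. Direct calculation of $v=-e^{-2\phi}\partial_r\chi$ and of $\|q\|^2$ gives
\begin{equation}\label{eq5.3}
v=-\Re\sum_{k\geq2}\lambda_ky_ke^{ik\theta},\qquad
\frac2\pi\|q\|^2=\sum_{k\geq2}(k^3-k)(2\lambda_k-1)|y_k|^2,
\end{equation}
where
$$
\lambda_k=1+\frac{k(1-\varrho^2)}2+\frac{k(k+1)(1-\varrho^2)^2}{4\varrho^2}.
$$

Next we bound the matrices $\mathcal C_l$ from below. In the disk coordinate, the kernel in~\eqref{eq3.5} becomes $K(\theta-\theta')$, where $K(\theta)=6\pi^{-2}|1-e^{i\theta}|^{-4}$. For $0<r<1$, put
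$$
K_r(\theta)=\frac1{\pi^2}\sum_{k\geq2}(k^3-k)r^k\cos k\theta
=\frac6{\pi^2}\Re\frac{r^2e^{2i\theta}}{(1-re^{i\theta})^4},
$$
and let $\mathcal K_r(f,g)=\iint K_r(\theta-\theta')f(\theta)g(\theta')\,d\theta\,d\theta'$. There is $c_r>0$ such that
\begin{equation}\label{eq5.4}
K_r(\theta)\leq\frac6{\pi^2}\Bigl(|1-e^{i\theta}|^2+\frac{(1-r)^2}r\Bigr)^{-2}\leq K(\theta)-c_r .
\end{equation}

The three-dimensional spaces $\{e^{-\phi_l}\langle m,\mathbf n_l\rangle:m\in\mathbb R^{2,1}\}$ converge in $L^2$ to the span of $1,\cos\theta,\sin\theta$, which is annihilated by $\mathcal K_r$. For large $l$, let $\Pi_lf$ be the element of the $l$-th space having the same Fourier coefficients of orders $0,\pm1$ as $f$. The integral kernel of the form
$$
\mathcal K_{r,l}(f,g)=\mathcal K_r(f-\Pi_lf,\,g-\Pi_lg)
$$
converges uniformly to that of $\mathcal K_r$. By~\eqref{eq5.4}, it is eventually smaller than $K(\theta-\theta')$ everywhere.

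Restrict $\mathcal K_{r,l}$ to the functions equal to $\beta_je^{-\phi_l}$ on the $j$-th side. The resulting matrix annihilates $\mathfrak M$, and its nonadjacent entries do not exceed those of $\mathcal C_l$. Lemma~\ref{Lem3.1}, applied to the difference, gives $\mathcal C_l(\beta_l,\beta_l)\geq\mathcal K_{r,l}(v_l,v_l)$. Let first $l\to\infty$ and then $r\to1$. By~\eqref{eq5.3} and the inequality $\lambda_k^2\geq2\lambda_k-1$,
\begin{equation}\label{eq5.5}
\liminf_{l\to\infty}\mathcal C_l(\beta_l,\beta_l)\geq\sum_{k\geq2}(k^3-k)\lambda_k^2|y_k|^2\geq\frac2\pi\|q\|^2 .
\end{equation}

Finally, (a) and Proposition~\ref{Prop5.1} show that $u_l>1$ in a fixed neighborhood of $\partial\mathbb D$ for large $l$. Write $2u_l-1=1+2(u_l-1)$. Fatou's lemma gives
$$
\liminf_{l\to\infty}\int_{\mathbb D}(2u_l-1)|q_l|^2e^{-2\phi_l}\,d^2z
\geq1+2\int_{\mathbb D}(u-1)|q|^2e^{-2\phi}\,d^2z .
$$
Together with~\eqref{eq3.4} and~\eqref{eq5.5}, this yields
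$$
0\geq\liminf_{l\to\infty}\Bigl(-\frac{3\pi}2\Hess F(\xi_l,\xi_l)\Bigr)
\geq\bigl(1-\|q\|^2\bigr)+2\int_{\mathbb D}u|q|^2e^{-2\phi}\,d^2z .
$$
The two terms on the right are nonnegative and cannot both vanish. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
The first assertion follows from Proposition~\ref{Prop2.3} and~\eqref{eq1.1}.

By Propositions~\ref{Prop4.2} and~\ref{Prop5.2}, there is $\epsilon(A_1)>0$ such that, under either hypothesis of the second assertion, every critical point of $F$ is a nondegenerate local maximum. The superlevel sets of $F$ are compact. Hence every ascending gradient trajectory, for any fixed Riemannian metric, converges to a critical point. The basins of these points are disjoint nonempty open sets that cover the connected space $\mathcal P_\alpha$. There is therefore exactly one critical point, and it is the global maximum. Formula~\eqref{eq1.1} transfers the conclusion to both determinants.
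\end{proof}

\section{Examples and applications}\label{Sec6}

\noindent\textbf{Regular polygons.}
An equiangular $n$-gon of area $A$ has $a_j=(2+A/\pi)/n$. Thus Theorem~\ref{Thm1.1} applies for all $n\geq4$ if $A\leq A_0$, and for $n\geq(2+A_1/\pi)/\epsilon(A_1)$ if $A\leq A_1$. Cyclic relabelling of the vertices preserves $F$, so it fixes the unique critical point. The sides of that polygon are equal, and hence it is regular. This proves Corollary~\ref{Cor1.2}.

The determinant on the double of a regular polygon is known in closed form~\cite[Examples~5.2 and~5.7]{K2}. With~\eqref{eq1.1}, the corollary therefore gives sharp explicit upper bounds for the determinants of equiangular polygons, although their accessory parameters are not known explicitly. More generally, in the range of Theorem~\ref{Thm1.1}, every dihedral symmetry of the sequence of angles is realized by an isometry of the maximizer.

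\medskip
\noindent\textbf{The square.}
The following check of the constants in~\eqref{eq3.4} is not used in the proofs. As the area tends to zero, equiangular quadrilaterals become Euclidean rectangles. For aspect ratio $e^s$, Kronecker's limit formula gives $F=\frac12\log\bigl(e^s\eta(ie^s)^4\bigr)+{\rm const}$, where $\eta$ is the Dedekind function. In terms of the Eisenstein series $E_4$,
$$
-3F''(0)=\frac34+\frac{\pi^2}{12}E_4(i).
$$
On the other hand, let $\beta$ move one side of the square, with speed equal to the side length. In the limit, $2u\sim3\pi/A$ and $|\mu_\xi|=1/2$, so the integral term of~\eqref{eq3.4} equals $3/2$. Separation of variables in~\eqref{eq3.5} gives
$$
\mathcal C(\beta,\beta)=6\pi^2\sum_{k\geq1}\frac{k^2}{\sinh^2\pi k}=\frac{\pi^2}{12}E_4(i)-\frac34 .
$$
The two computations agree.

\medskip
\noindent\textbf{The remaining angles.}
Proposition~\ref{Prop2.3} and Theorem~\ref{Thm3.3} hold for every $\alpha$. They reduce uniqueness in general to the inequality
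$$
\mathcal C(\beta,\beta)>\frac2\pi\int_P(1-2u)|\mu_\xi|^2\,dA,\qquad\beta\notin\mathfrak M,
$$
at critical polygons. A pointwise bound on $u$ cannot suffice. For the limiting disk of radius $R$ in Proposition~\ref{Prop5.1}, the value of $u$ at the centre is $\cosh R/\sinh^2R$, which is less than $1/2$ once the area exceeds $2\sqrt2\,\pi$. What is missing is a substitute for~\eqref{eq5.5} when the exterior angles are not small.

\end{document}
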